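\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,stmaryrd,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mkv}{\leftrightarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\dkl}{\mathsf{D}}
\newcommand{\cost}{\operatorname{cost}}
\allowdisplaybreaks

\title{Strong Coordination over Multi-hop Line Networks:\\ The Exact Reach of a Single-Letter Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study strong coordination over a line of $h$ nodes that use hop-by-hop messages, common randomness and local randomness. We give a single-letter inner bound with one unrestricted auxiliary random variable per hop, and determine when it is optimal. Assign a price to each resource. If a bit of common randomness costs no more than a local random bit sent over one hop from any intermediate node, the bound attains the minimum cost for every target distribution. It also equals the entire capacity region when the actions of Nodes $3,\ldots,h$ are functions of the first two actions, a class for which the scheme of Vellambi, Kliewer and Bloch can be strictly suboptimal. When local randomness is free and communication is not, the price condition is also necessary: if it fails, neither the bound nor any fixed $k$-letter extension of it is optimal for all targets. For three nodes we find the worst-case ratio to the optimum at all such prices. For the sum rate without common randomness it is exactly $3/2$.
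\end{abstract}

\section{Introduction}
Many distributed tasks require agents at different locations to take random actions with a prescribed joint law, and the links between the agents limit which laws can be produced. Cuff, Permuter and Cover~\cite{CPC} formalized two versions of this requirement:
\begin{itemize}
\item \emph{empirical} coordination, in which only the joint type of the actions must approach the target; and
\item \emph{strong} coordination, in which the law of the whole action sequences must approach that of a memoryless source in variational distance.
\end{itemize}
Strong coordination of two nodes is well understood~\cite{Wyner,Cuff,BDHSW}. For a line of three nodes, Bloch and Kliewer~\cite{BK} gave inner and outer bounds. Satpathy and Cuff~\cite{SC} solved lines of any length under an added secrecy constraint.

Without that constraint, the strongest results we know are those of Vellambi, Kliewer and Bloch~\cite{VKB}, who also account for local randomness. They built a scheme from layered channel resolvability codes and proved it optimal in three settings. In the first, common randomness is plentiful. In the second, the code is required to be \emph{functional}, so that no intermediate node randomizes its message. In the third, the actions form a Markov chain along the line and there is no common randomness. They left open whether their scheme is optimal in general, and how to design codes whose messages on different hops have a prescribed correlation.

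This work addresses both questions. We describe the capacity region through its supporting hyperplanes, that is, through the minimum cost of coordination when each resource has a price. The results are the following.
\begin{itemize}
\item Theorem~\ref{thm-inner} is an inner bound with one auxiliary random variable per hop. These variables need satisfy only the Markov chains imposed by the network.
\item Theorem~\ref{thm-exact} gives the minimum cost for \emph{every} target, over \emph{all} codes, whenever common randomness is cheap in the sense of the abstract. This extends the first two settings of~\cite{VKB} from zero price and from a restricted class of codes. It covers, for example, the minimum total rate of communication and common randomness. The theorem also gives the entire capacity region when $X_3,\ldots,X_h$ are functions of $(X_1,X_2)$.
\item Theorem~\ref{thm-gap} and Corollary~\ref{cor-dichotomy} show that, with free local randomness and positive link prices, this price range is exactly the range in which the inner bound is optimal for all targets. For three nodes we obtain the exact worst-case loss outside the range. Applying the bound to blocks of any fixed length does not reduce this loss, and the scheme of~\cite{VKB} loses at least as much.
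\end{itemize}
We do not determine the minimum cost for general targets outside this price range, so the full capacity region remains open.

Our inner bound uses random binning in the manner of Yassaee, Aref and Gohari~\cite{YAG}. For three nodes it includes a counterpart of the Zhang--Berger region for multiple descriptions~\cite{EGC,ZB}. The converse uses the telescoping identity of Csisz\'ar and K\"orner~\cite{CK}, and the class of targets that we solve completely resembles the semi-deterministic case of Fu and Yeung~\cite{FY}.

The closest precedents for Theorem~\ref{thm-gap} are the recent proofs that Marton's broadcast region~\cite{HLL} and the Zhang--Berger region~\cite{BCL} are not tight. Both exhibit two-letter gains for other problems; in~\cite{BCL} a gain of about $10^{-6}$ nats is certified by computer. As in~\cite{BCL}, our block code uses a common variable that selects among dependent laws whose average is memoryless. Our target is of a different kind. It is built from a random graph and analyzed with the spread lemma~\cite{ALWZ,FKNP,MNSZ} and the peeling procedure of Kupavskii and Zakharov~\cite{KZ}.

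Section~\ref{sec-notation} fixes notation, Section~\ref{sec-def} states the problem, Section~\ref{sec-results} contains the results, and Section~\ref{sec-concl} concludes. The longer proofs of lemmas are in the appendices.

\section{Notation}\label{sec-notation}
All alphabets are finite and logarithms are to base $2$. We write $\iv{a,b}$ for the set of integers between $a$ and $b$, $x^+$ for $\max\{x,0\}$, and $\dkl(\cdot\|\cdot)$ for relative entropy. The tuple of actions is $S=(X_1,\ldots,X_h)$, and $X_{\le j}$, $X_{>j}$, $X_{\ge j}$ are its sub-tuples. A second subscript indicates time, so that $X_j^t=(X_{j,1},\ldots,X_{j,t})$ and $X_{j,t+1}^n=(X_{j,t+1},\ldots,X_{j,n})$. We abbreviate random variable to RV and probability mass function to pmf.

\section{Problem Definition}\label{sec-def}
The model is that of~\cite{VKB}. A target pmf $Q$ of $S$ is given. Node~1 observes $X_1^n\sim Q_{X_1}^{\otimes n}$, and hop $j$ is a noiseless link from Node $j$ to Node $j+1$.

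\begin{definition}
An $\ve$-code of length $n$ at rates $\mathbf R=(R_c,R_1,\ldots,R_{h-1},\rho_1,\ldots,\rho_h)$ uses uniform RVs $K\in\iv{1,2^{nR_c}}$ and $K_j\in\iv{1,2^{n\rho_j}}$, independent of each other and of $X_1^n$, and messages $M_j\in\iv{1,2^{nR_j}}$. Put $M_0=X_1^n$ and let $M_h$ be constant. We require that:
\begin{itemize}
\item for each $j$, the pair $(X_j^n,M_j)$ is a function of $(K,K_j,M_{j-1})$; and
\item the law of $S^n$ is within $\ve$ of $Q^{\otimes n}$ in variational distance.
\end{itemize}
The code is \emph{functional} if $M_j$ is a function of $(K,M_{j-1})$ for $1<j<h$.
\end{definition}

\begin{definition}
The capacity region $\mc C(Q)$ is the closure of the set of tuples at which $\ve$-codes exist for every $\ve>0$. Given nonnegative \emph{prices} $\mu$, $\lambda_j$ and $\nu_j$, let
\begin{align}
\cost(\mathbf R)=\mu R_c+\sum_{j=1}^{h-1}\lambda_jR_j+\sum_{j=1}^h\nu_j\rho_j,\qquad
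\Gamma(Q)=\inf_{\mathbf R\in\mc C(Q)}\cost(\mathbf R).
\end{align}
\end{definition}

A random bit can be made known to Nodes $1,\ldots,j+1$ by taking it from the common randomness, or by generating it at Node~1 and forwarding it. The cheaper of the two prices is
\begin{align}
c_j=\min\{\mu,\ \nu_1+\lambda_1+\cdots+\lambda_j\},\qquad 1\le j<h,
\end{align}
and we set $c_0=0$.

\section{Results}\label{sec-results}
We present the inner bound, then the settings in which it is optimal, and finally its worst-case loss.

\subsection{Inner Bound: An Achievable Scheme}
\begin{definition}
RVs $U_1,\ldots,U_{h-1}$ form a \emph{relay chain} for $S$ if, with $U_h$ constant, the joint pmf is
\begin{align}
p(x_1,u_1)\prod_{j=2}^h p(x_j,u_j|u_{j-1}).
\end{align}
We put $U_0=X_1$, and write $N_j=(U_{j-1},X_j,U_j)$ for the variables seen by Node $j$.
\end{definition}
Summing out the variables from right to left shows that this condition holds if and only if the joint pmf is a product of nonnegative functions of $N_1,\ldots,N_h$. Relay chains therefore survive conditioning on functions of single nodes' variables. The scheme conditions on random hashes of such variables.

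\begin{theorem}\label{thm-inner}
Let $U_1,\ldots,U_{h-1}$ be a relay chain for $S\sim Q$. Let each of $V_1,\ldots,V_r$ be a function of one of the $N_j$, and let $\theta_1,\ldots,\theta_r\ge0$. With $\theta(\mc A)=\sum_{s\in\mc A}\theta_s$, define for any RV $T$
\begin{align}
\Delta(T)=\max_{\mc A\subseteq\iv{1,r}}\big[\theta(\mc A)-H(V_{\mc A}|T)\big].
\end{align}
If $\Delta(X_1)=0$, then $\mc C(Q)$ contains the tuple
\begin{align}
R_c=\Delta(S),\quad R_j=H(U_j)-\Delta(U_j),\quad \rho_j=H(N_j|U_{j-1})-\Delta(N_j)+\Delta(U_{j-1}).\label{eq-inner}
\end{align}
\end{theorem}

The proof rests on two lemmas, which are proved in Appendices~\ref{app-base} and~\ref{app-hash}.

\begin{lemma}\label{lem-base}
Let $S\sim Q$, and suppose that $U_1,\ldots,U_{h-1}$ form a relay chain conditionally on each value of an RV $W$. Then $\mc C(Q)$ contains the tuple
\begin{align}
R_c=I(S;W|X_1),\quad R_j=I(X_1;W)+H(U_j|W),\quad \rho_j=H(N_j|U_{j-1},W).
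\end{align}
\end{lemma}

\begin{lemma}\label{lem-hash}
Fix a finite list of RVs $T$ and take $n$ i.i.d.\ copies of all variables. There are maps $\phi_s$ into $\iv{1,2^{n\theta_s}}$ such that $W=(\phi_s(V_s^n))_{s=1}^r$ satisfies, for each $T$ in the list,
\begin{align}
H(W|T^n)=n\big[\theta(\iv{1,r})-\Delta(T)\big]+o(n).
\end{align}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-inner}]
Apply Lemma~\ref{lem-hash} to a constant, $X_1$, $S$, and all the $U_j$ and $N_j$. Since $\Delta(X_1)=0$, $\Delta$ also vanishes on constants. Hence $I(W;T^n)=n\Delta(T)+o(n)$ for each listed $T$. Conditioning on $W$ multiplies the joint pmf by indicators that each involve one $N_j^n$, so $U_1^n,\ldots,U_{h-1}^n$ remain a relay chain. Apply Lemma~\ref{lem-base} to the target $Q^{\otimes n}$, divide the rates by $n$, and let $n\to\infty$.
\end{IEEEproof}

Let $\mc I(Q)$ be the closed convex hull of the tuples that dominate a tuple of the form~\eqref{eq-inner}. The codes above exist for all large multiples of a fixed length, so time sharing gives $\mc I(Q)\subseteq\mc C(Q)$. The cost of the \emph{$k$-letter extension} of the bound is
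\begin{align}
\Gamma_k(Q)=\frac1k\inf_{\mathbf R\in\mc I(Q^{\otimes k})}\cost(\mathbf R)\ \ge\ \Gamma(Q).
\end{align}

\begin{remark}
Let $h=3$ and let $W$ be a function of each of $U_1$ and $U_2$. Hash $W$, $U_1$ and $U_2$ at rates $H(W|S)$, $H(U_1|W,S)$ and $H(U_2|U_1,S)$, or symmetrically. With $R_c=0$, this achieves the corner points of the region
\begin{align*}
R_j\ge I(S;U_j),\qquad R_1+R_2\ge I(S;W)+I(S;U_1,U_2)+I(U_1;U_2|W),
\end{align*}
which has the Zhang--Berger form. The two messages may thus be correlated beyond their common part.
\end{remark}

Conversely, inequalities of this form hold for any two hops, however the hashes are chosen.

\begin{lemma}\label{lem-ZB}
For every tuple~\eqref{eq-inner} and all $i<j$, there is an RV $W$ such that
\begin{align}
\begin{aligned}
R_i&\ge I(X_1;U_i,W), & R_c+R_i&\ge I(S;U_i,W),\\
R_c+R_j&\ge I(S;U_j,W),\quad & 2R_c+R_i+R_j&\ge I(S;U_i,U_j)+I(U_i;U_j|W).
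\end{aligned}\label{eq-ZB}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\mc A$ and $\mc B$ attain $\Delta(U_i)$ and $\Delta(U_j)$. Put $U'=(U_i,V_{\mc A})$, $U''=(U_j,V_{\mc B})$ and $W=V_{\mc A\cap\mc B}$. Then $R_i=H(U')-\theta(\mc A)$ and $R_j=H(U'')-\theta(\mc B)$. Every set $\mc D$ satisfies $\theta(\mc D)\le H(V_{\mc D}|X_1)$ and $\theta(\mc D)\le H(V_{\mc D}|S)+R_c$, which gives the first three inequalities. Since $\theta(\mc A)+\theta(\mc B)=\theta(\mc A\cup\mc B)+\theta(\mc A\cap\mc B)$,
\begin{align*}
2R_c+R_i+R_j&\ge H(U')+H(U'')-H(U',U''|S)-H(W|S)\\
&=I(S;U',U'')+I(U';U''|W)+I(S;W),
\end{align*}
which gives the fourth.
\end{IEEEproof}

\subsection{Minimum Cost and Capacity Region}
Fix $m\in\iv{2,h}$. Let $\mc P_m(Q)$ be the set of joint pmfs of $S\sim Q$ and $W_1,\ldots,W_{h-1}$ in which each $W_{j+1}$ is a function of $W_j$ and
\begin{align}
p(s|w_1)=p(x_1|w_1)\,p(x_{\ge m}|w_{m-1})\prod_{j=2}^{m-1}p(x_j|w_{j-1}).\label{eq-Pm}
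\end{align}
For such a pmf, define $b_j=I(S;W_j|X_1)$ and
\begin{align*}
a_j=\begin{cases}I(X_1;W_j),&j<m,\\ I(X_1;W_j)+H(X_{>j}|W_j),&j\ge m,\end{cases}\qquad
g_j=\begin{cases}H(X_j|W_{j-1}),&1<j<m,\\ H(X_{\ge m}|W_{m-1}),&j=m,\\ 0,&j>m.\end{cases}
\end{align*}
Let $\mc R_m(Q)$ be the closure of the set of nonnegative tuples that satisfy, for some pmf in $\mc P_m(Q)$,
\begin{align}
R_j\ge a_j,\quad R_c+R_j\ge a_j+b_j\quad(1\le j<h),\qquad R_c+\rho_1\ge b_1,\qquad \rho_j\ge g_j\quad(j>1).\label{eq-Rm}
\end{align}

\begin{theorem}\label{thm-exact}
We have $\mc R_m(Q)\subseteq\mc I(Q)$. Suppose that $X_{>m}$ is a function of $X_{\le m}$ under $Q$, which is always true for $m=h$. If the prices satisfy
\begin{align}
c_j\le\lambda_j+\nu_j,\qquad 1<j<m,\label{eq-price}
\end{align}
then $\Gamma(Q)=\Gamma_1(Q)=\min_{\mc P_m(Q)}J$, where
\begin{align}
J=\sum_{j=1}^{h-1}\big[\lambda_ja_j+(c_j-c_{j-1})b_j\big]+\sum_{j=2}^h\nu_jg_j.
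\end{align}
In particular, if $X_3,\ldots,X_h$ are functions of $(X_1,X_2)$, then $\mc C(Q)=\mc R_2(Q)$.
\end{theorem}

For example, for every target,
\begin{align*}
\min_{\mc C(Q)}\Big(R_c+\sum_jR_j\Big)=\min_{\mc P_h(Q)}\Big[I(S;W_1|X_1)+\sum_jI(X_1;W_j)\Big].
\end{align*}
Limits of auxiliary RVs are justified by the following support lemma.

\begin{lemma}\label{lem-card}
Let $W_1,\ldots,W_e$ be RVs, each a function of the preceding one, and fix $d$ real functions of $W_1$. The values of these RVs can be reweighted so that at most $(|\mc S|+d)^e$ values of $W_1$ remain, where $\mc S$ is the alphabet of $S$. The reweighting preserves the law of $S$, the means of the $d$ functions, and the conditional law of $S$ given each remaining value of each $W_j$.
\end{lemma}
\begin{IEEEproof}
Arrange the values in a rooted tree whose leaves are the values of $W_1$. Attach to each vertex the conditional law of $S$ and the conditional means of the $d$ functions. This vector is a convex combination of those at the children. By Carath\'eodory's theorem, $|\mc S|+d$ children suffice at every vertex.
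\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-exact}]
\emph{Achievability.} Fix a pmf in $\mc P_m(Q)$ and a value of $R_c$. Let $W_h$ be constant, so that $b_h=0$, and put $\tau_j=(b_j-R_c)^+$. Set $U_j=W_j$ for $j<m$ and $U_j=(W_j,X_{>j})$ for $j\ge m$. By~\eqref{eq-Pm} this is a relay chain. Hash $V_j=W_j$ at rate
\begin{align*}
\theta_j=H(W_j|W_{j+1},X_1)-(\tau_j-\tau_{j+1}).
\end{align*}
This is nonnegative because $\tau_j-\tau_{j+1}\le b_j-b_{j+1}=I(S;W_j|W_{j+1},X_1)$. Since the $W_j$ are nested,
\begin{align*}
\Delta(T)=\max_{1\le j\le h}\big[H(W_j|X_1)-\tau_j-H(W_j|T)\big].
\end{align*}
Hence $\Delta(X_1)=0$, $\Delta(S)\le R_c$ and $\Delta(N_j)\ge\Delta(U_j)\ge H(W_j|X_1)-\tau_j$. Also $\Delta(N_j)\ge\Delta(U_{j-1})$. The tuple~\eqref{eq-inner} therefore has $R_j\le a_j+\tau_j$, $\rho_1\le\tau_1$ and $\rho_j\le g_j$ for $j>1$. This proves $\mc R_m(Q)\subseteq\mc I(Q)$.

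Now take $R_c=b_{j^*}$, where $j^*\ge1$ is the first index with $c_{j^*}=\mu$, or $j^*=h$ if there is none. Then
\begin{align*}
\mu R_c+\nu_1\tau_1+\sum_j\lambda_j\tau_j=\sum_jc_j(b_j-b_{j+1})=\sum_j(c_j-c_{j-1})b_j.
\end{align*}
So $\mc R_m(Q)$ contains a tuple of cost $J$, whatever the prices.

\emph{Converse.} Take an $\ve$-code of length $n$. Below, $\eta$ stands for quantities that vanish with $\ve$, uniformly in $n$. By continuity, the joint entropies of the action sequences are within $n\eta$ of their values under $Q^{\otimes n}$. In particular, for $j\ge m$,
\begin{align}
H(X_{>j}^n|K,M_j)=H(X_{>j}^n|K,M_j,X_{\le j}^n)\le n\eta.\label{eq-fano}
\end{align}
Define $G_j=(K,M_j,\ldots,M_{m-1})$ for $j<m$ and $G_j=K$ for $j\ge m$, and let
\begin{align}
W_{j,t}=(G_j,\ X_{1,t+1}^n,\ X_{>j}^{t-1}).\label{eq-aux}
\end{align}
With $\mathsf t$ independent and uniform on $\iv{1,n}$, put $S=S_{\mathsf t}$ and $W_j=(W_{j,\mathsf t},\mathsf t)$. These RVs are nested.

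Given $G_1$, the sequences $X_1^n,\ldots,X_{m-1}^n,X_{\ge m}^n$ are independent. The conditional law of $X_j^n$, $1<j<m$, depends only on $(K,M_{j-1},M_j)$, and that of $X_{\ge m}^n$ only on $(K,M_{m-1})$. Passing from $G_1$ to $W_{1,t}$ conditions each sequence on a part of itself. So~\eqref{eq-Pm} holds, and the pmf lies in $\mc P_m(Q_\ve)$ for some $Q_\ve$ within $\ve$ of $Q$.

For $j<m$, let $d_j=H(M_j|K,X_1^n)$ and $f_j=H(M_j|K,M_{j-1})$. Then $d_1=f_1\le n\rho_1$. Also $d_j\ge f_j$, because $X_1^n\mkv(K,M_{j-1})\mkv M_j$. We have
\begin{align}
na_j&\stackrel{(a)}{=}I(X_1^n;M_j|K)\le nR_j-d_j,&&j<m,\label{eq-a1}\\
na_j&\stackrel{(b)}{=}H(X_{>j}^n|K)\le nR_j+n\eta,&&j\ge m,\\
ng_j&\stackrel{(c)}{=}H(X_j^n|K,M_{j-1},M_j)\le n\rho_j-f_j,&&1<j<m,\\
ng_m&\stackrel{(c)}{=}H(X_{\ge m}^n|K,M_{m-1})\le n\rho_m+n\eta,\\
nb_j&\stackrel{(d)}{\le}I(S^n;G_j|X_1^n)+n\eta\le H(G_j|X_1^n)+n\eta,&&1\le j<h,\label{eq-b}
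\end{align}
where
\begin{itemize}
\item[$(a)$] uses the chain $X_1^n\mkv(K,M_j)\mkv(G_j,X_{>j}^n)$ and the fact that $X_1^n$ is i.i.d.\ and independent of $K$;
\item[$(b)$] follows because the sum over $t$ of
\[
H(X_{>j,t}|W_{j,t})-H(X_{1,t}|W_{j,t})=H(X_{>j}^t,X_{1,t+1}^n|K)-H(X_{>j}^{t-1},X_{1,t}^n|K)
\]
telescopes to $H(X_{>j}^n|K)-H(X_1^n)$, and the inequality after it uses~\eqref{eq-fano};
\item[$(c)$] uses the conditional independence above and the chain rule, and the inequalities after it use $H(X_j^n,M_j|K,M_{j-1})\le n\rho_j$ and~\eqref{eq-fano}; and
\item[$(d)$] holds because $H(S_t|W_{j,t},X_{1,t})\ge H(S_t|G_j,X_1^n,S^{t-1})$ and $nH(S|X_1)\le H(S^n|X_1^n)+n\eta$.
\end{itemize}
By the chain rule, $H(G_j|X_1^n)\le nR_c+d_j+\sum_{j<i<m}f_i$ for $j<m$, while $H(G_j|X_1^n)\le nR_c$ for $j\ge m$. Multiply these bounds by $c_j-c_{j-1}\ge0$, sum over $j$, and use $c_{h-1}\le\mu$. Together with~\eqref{eq-a1}--\eqref{eq-b}, this gives
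\begin{align}
n\big(J-\cost(\mathbf R)\big)&\le\sum_{j<m}\big[(c_j-c_{j-1}-\lambda_j)d_j+(c_{j-1}-\nu_j)f_j\big]+n\eta\notag\\
&\le\sum_{1<j<m}(c_j-\lambda_j-\nu_j)f_j+n\eta.\label{eq-exchange}
\end{align}
In the last step, the term $j=1$ is $(c_1-\lambda_1-\nu_1)f_1\le0$, and for $j>1$ we used $c_j-c_{j-1}\le\lambda_j$ and $d_j\ge f_j$.

Lemma~\ref{lem-card} bounds the alphabets while preserving $J$ and~\eqref{eq-Pm}. This shows that the minimum of $J$ is attained, and lets us pass to a convergent subsequence as $\ve\to0$. Since $f_j\le nR_j$, every $\mathbf R\in\mc C(Q)$ satisfies
\begin{align}
\min_{\mc P_m(Q)}J\le\cost(\mathbf R)+\sum_{1<j<m}(c_j-\lambda_j-\nu_j)^+R_j.\label{eq-general}
\end{align}
Under~\eqref{eq-price} the sum vanishes, which proves the formula for $\Gamma(Q)$.

For $m=2$, condition~\eqref{eq-price} is void, so the formula holds at all prices. The set $\mc R_2(Q)$ is closed and upward closed. It is also convex, since a time-sharing variable can be appended to every $W_j$. By hyperplane separation it contains $\mc C(Q)$.
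\end{IEEEproof}

\begin{remark}\label{rem-functional}
For $m=h$ the codes used above are functional. Conversely, functional codes have $f_j=0$ for $j>1$ in~\eqref{eq-exchange}. Hence $\min_{\mc P_h(Q)}J$ is the least cost of functional codes at any prices, and under~\eqref{eq-price} no other code does better.

This condition is sharp. Suppose that $c_j>\lambda_j+\nu_j$ for some $1<j<h$. Let $X_j=X_{j+1}$ be a fair bit and let the other actions be constant. Then $\Gamma(Q)\le\lambda_j+\nu_j$. But~\eqref{eq-Pm} forces $W_j$ to determine the bit, so $b_1\ge\cdots\ge b_j\ge1$ and $J\ge c_j$.
\end{remark}

We next compare with the three-node scheme of~\cite{VKB}. In the notation of that paper, hop~1 carries codewords of $U_1=(A_{1,3},A_{1,2},B_{1,2})$ and hop~2 carries codewords of $U_2=(A_{1,3},A_{2,3},B_{2,3})$. These form a relay chain that obeys two further constraints:
\begin{align}
(X_1,U_1)\mkv A_{1,3}\mkv A_{2,3},\qquad (X_1,U_1)\mkv(X_2,A_{1,3},A_{2,3})\mkv(B_{2,3},X_3).\label{eq-VKB}
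\end{align}
The codewords are jointly typical with the actions, so the rate-distortion converse gives the necessary conditions
\begin{align}
R_1\ge I(X_1;U_1),\quad R_c+R_j\ge I(S;U_j),\quad R_c+R_1+R_2\ge I(S;U_1,U_2).\label{eq-nec}
\end{align}
Our comparisons use only~\eqref{eq-VKB} and~\eqref{eq-nec}. We do not need, and do not prove, a general inclusion between the two inner bounds.

\begin{example}
Let $X_1$ be a fair bit, let $X_2$ be an independent bit with $0<H(X_2)<1$, and let $X_3=X_1\oplus X_2$. In $\mc R_2(Q)$, the choice $W_1=X_1$ with $W_2$ constant achieves $(R_c,R_1,R_2)=(0,1,1)$.

The scheme of~\cite{VKB} does not reach this point. Each action is a function of the other two, so $U_1$ determines $X_1$ and $U_2$ determines $X_3$. By~\eqref{eq-nec},
\begin{align*}
2R_c+R_1+R_2\ge2+I(X_3;A_{1,3}|X_1)+I(X_1;A_{1,3}|X_3).
\end{align*}
The second chain in~\eqref{eq-VKB} forces $(X_2,A_{1,3},A_{2,3})$ to determine $X_1$, and the first then gives $H(X_1|A_{1,3})\le H(X_2)<1$. If both conditional informations vanished, $A_{1,3}$ would be independent of $X_1$, because $(X_1,X_3)$ has full support. By Lemma~\ref{lem-card} and compactness, their sum is bounded away from zero.
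\end{example}

\subsection{The Worst-Case Loss of the Inner Bound}
It is natural to conjecture that $\mc I(Q)=\mc C(Q)$ for every target. We now disprove this and find the exact loss for three nodes.

\begin{theorem}\label{thm-gap}
Let $h=3$, $\nu_1=\nu_2=\nu_3=0$ and $\lambda_1,\lambda_2>0$, and put $\kappa=\min\{\lambda_1,(\mu-\lambda_2)^+\}$. For every $k\ge1$,
\begin{align}
\sup_{Q:\ \Gamma(Q)>0}\frac{\Gamma_k(Q)}{\Gamma(Q)}=1+\frac{\kappa\lambda_2}{\kappa\lambda_1+\lambda_2^2}.\label{eq-ratio}
\end{align}
\end{theorem}

The right side never exceeds $3/2$. It equals $3/2$ for $\lambda_1=\lambda_2=1$ and $\mu=2$. At these prices $\Gamma$ is the least sum rate without common randomness, since Node~1 can supply a common bit by sending it over both hops.

\begin{IEEEproof}[Proof of the upper bound in~\eqref{eq-ratio}]
Running $k$ copies of a code shows that $\Gamma(Q^{\otimes k})\le k\Gamma(Q)$, so it suffices to treat $k=1$. Fix an achievable $\mathbf R$. Since $\kappa=(c_2-\lambda_2)^+$, inequality~\eqref{eq-general} with $m=3$ gives
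\begin{align}
\Gamma_1(Q)\le\cost(\mathbf R)+\kappa R_2.\label{eq-up1}
\end{align}

For a second bound, define $W_1$ by~\eqref{eq-aux} with $m=2$, and let $V=(W_1,M_2)$. The derivations of~\eqref{eq-a1} and~\eqref{eq-b} did not use the assumption on $X_{>m}$, so $a_1\le R_1$ and $a_1+b_1\le R_c+R_1+\eta$. Given $(K,M_1,M_2)$ the three action sequences are independent, and the law of $X_1^n$ depends only on $(K,M_1)$. Hence
\begin{align*}
p(s|v)=p(x_1|w_1)p(x_2|v)p(x_3|v),\qquad nI(S;V|W_1)=I(X_{>1}^n;M_2|K,M_1)\le nR_2.
\end{align*}
By Lemma~\ref{lem-card} we may let $\ve\to0$, and so assume that $S\sim Q$ and $\eta=0$.

Apply Theorem~\ref{thm-inner} to the relay chain $(W_1,V)$. With $\tau=(b_1-R_c)^+$, hash $W_1$ at rate $H(W_1|X_1)-\tau$ and $V$ at rate $H(V|W_1,S)$. Then $\Delta(X_1)=0$ and $\Delta(S)\le R_c$. The hop rates are at most $a_1+\tau\le R_1$ and $a_1+\tau+I(S;V|W_1)\le R_1+R_2$. Thus
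\begin{align}
\Gamma_1(Q)\le\cost(\mathbf R)+\lambda_2R_1.\label{eq-up2}
\end{align}
Average~\eqref{eq-up1} and~\eqref{eq-up2} with weights proportional to $\lambda_2^2$ and $\kappa\lambda_1$, and use $\lambda_1R_1+\lambda_2R_2\le\cost(\mathbf R)$.
\end{IEEEproof}

For the lower bound we may assume $\kappa>0$. The target will force the two hops to identify the two ends of a hidden edge in a random graph. The graph is dense, and a block code exploits this by using one edge for many time instants. Its small subgraphs are sparse, which forces a single-letter scheme to make one end of the edge known on both hops.

Let $L$ be a large integer. Asymptotic notation refers to $L\to\infty$, with the prices and $k$ fixed. Put
\begin{align*}
L_1=\lceil\kappa L\rceil,\quad L_2=\lceil\lambda_2L\rceil,\quad \ell=L^2,\quad q=2^{-\ell},\quad \sigma_i=2^{-L_i-1},
\end{align*}
and let $\Omega_i$ be a set of size $\sigma_i^{-\ell}$ for $i=1,2$. Note that $\log|\Omega_i|=O(L^3)$.

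\begin{lemma}\label{lem-graph}
There is a bipartite graph $E\subseteq\Omega_1\times\Omega_2$ with $|E|\ge q|\Omega_1||\Omega_2|/2$ such that, uniformly over nonnegative vectors $\alpha$ and $\beta$ with sums at most $1$,
\begin{align}
\sum_{(u,v)\in E}\frac{\alpha_u\beta_v}{\alpha_u+\beta_v+q}=O(L^5).\label{eq-graph}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app-graph}.
\end{IEEEproof}

Let $P_0$ be the law of four independent random sets $Y_i,Z_i\subseteq\Omega_i$, $i=1,2$. The set $Y_i$ contains each vertex independently with probability $2^{-L_i}$, and $Z_i$ does so with probability $1/2$. To define the target $Q_L$, draw these sets from $P_0$ and draw a uniform edge $(u,v)\in E$. Add $u$ to $Y_1$ and $Z_1$, add $v$ to $Y_2$ and $Z_2$, and set
\begin{align}
X_1=Y_1,\qquad X_2=(Z_1,Z_2),\qquad X_3=Y_2.
\end{align}
Let $E(S)$ be the set of edges between $Y_1\cap Z_1$ and $Y_2\cap Z_2$. Then $Q_L(s)/P_0(s)=|E(s)|/(|E|\sigma_1\sigma_2)$. Counting edges by the ends they share with $(u,v)$ gives
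\begin{align*}
\Exp_{Q_L}|E(S)|\le1+|\Omega_1|\sigma_1+|\Omega_2|\sigma_2+|E|\sigma_1\sigma_2\le4|E|\sigma_1\sigma_2.
\end{align*}
With Jensen's inequality we obtain the two facts
\begin{align}
E(S)\ne\emptyset\ \text{ almost surely under }Q_L,\qquad \dkl(Q_L\|P_0)\le2.\label{eq-facts}
\end{align}

The next two lemmas are proved in Appendices~\ref{app-block} and~\ref{app-lower}.

\begin{lemma}\label{lem-block}
$\mc C(Q_L)$ contains a tuple with $R_c\le2$, $R_1\le L_1+3$ and $R_2\le L_2+3$.
\end{lemma}

\begin{lemma}\label{lem-lower}
Let $(U_1,U_2)$ be a relay chain for $S\sim Q_L$, and let $W$ be any RV such that $I(S;U_1,U_2)+I(U_1;U_2|W)=O(L)$. Then there are $\pi_1,\pi_2\ge0$ with $\pi_1+\pi_2\ge1-o(1)$ and
\begin{align}
\begin{aligned}
I(X_1;U_1,W)&\ge L_1-o(L),\\
I(S;U_1,W)&\ge L_1+\pi_2L_2-o(L),\\
I(S;U_2,W)&\ge\pi_1L_1+L_2-o(L).
\end{aligned}
\end{align}
The error terms depend only on the prices and on the constant in the hypothesis.
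\end{lemma}

\begin{IEEEproof}[Proof of the lower bound in~\eqref{eq-ratio}]
By Lemma~\ref{lem-block}, $\Gamma(Q_L)\le(\kappa\lambda_1+\lambda_2^2)L+O(1)$. We claim that every tuple~\eqref{eq-inner} for $Q_L^{\otimes k}$ satisfies
\begin{align}
\mu R_c+\lambda_1R_1+\lambda_2R_2\ge k\big(\kappa\lambda_1+\lambda_2^2+\kappa\lambda_2-o(1)\big)L.\label{eq-claim}
\end{align}
The three prices are positive, so we may assume that $R_c$, $R_1$ and $R_2$ are $O(L)$. Take $W$ from Lemma~\ref{lem-ZB}. For each $t\le k$, the pair $(U_1,U_2)$ is a relay chain for the letter $S_t$. By the last inequality in~\eqref{eq-ZB}, Lemma~\ref{lem-lower} applies to it and yields $\pi_{1,t}$ and $\pi_{2,t}$.

The letters are independent, so $I(S^k;T)\ge\sum_tI(S_t;T)$ for any $T$, and likewise for $X_1^k$. Using $\mu\ge\lambda_2+\kappa$, $\lambda_1\ge\kappa$ and the first three inequalities in~\eqref{eq-ZB}, we get
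\begin{align*}
\mu R_c+\lambda_1R_1+\lambda_2R_2&\ge(\lambda_1-\kappa)R_1+\kappa(R_c+R_1)+\lambda_2(R_c+R_2)\\
&\ge\sum_{t=1}^k\big[\lambda_1L_1+\lambda_2L_2+\kappa\pi_{2,t}L_2+\lambda_2\pi_{1,t}L_1-o(L)\big].
\end{align*}
This proves~\eqref{eq-claim}, which is linear and so holds on all of $\mc I(Q_L^{\otimes k})$. The upper bound now shows that $\Gamma(Q_L)>0$. Letting $L\to\infty$ completes the proof.
\end{IEEEproof}

\begin{remark}
The same lower bound holds for the scheme of~\cite{VKB}. Take $W=A_{1,3}$. The chains~\eqref{eq-VKB} give $I(U_1;U_2|W)\le I(X_2;U_2)\le R_c+R_2$. Together with~\eqref{eq-nec}, this is all that the proof used.
\end{remark}

Theorems~\ref{thm-exact} and~\ref{thm-gap} combine into a dichotomy for lines of any length.

\begin{corollary}\label{cor-dichotomy}
Let $h\ge3$, let all $\nu_j=0$, and let all $\lambda_j>0$. The following are equivalent:
\begin{itemize}
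\item[1.] $\mu\le\lambda_j$ for all $1<j<h$;
\item[2.] functional codes attain $\Gamma(Q)$ for every target $Q$;
\item[3.] $\Gamma_1(Q)=\Gamma(Q)$ for every $Q$;
\item[4.] there is a $k$ such that $\Gamma_k(Q)=\Gamma(Q)$ for every $Q$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
At these prices, statement~1 is~\eqref{eq-price} with $m=h$. It is equivalent to statement~2 by Remark~\ref{rem-functional}, and implies statement~3 by Theorem~\ref{thm-exact}. Statement~3 implies statement~4.

Suppose that $\mu>\lambda_j$ for some $1<j<h$, and put $\bar\lambda=\lambda_1+\cdots+\lambda_{j-1}$. Build $Q_L$ for the three-node prices $(\mu,\bar\lambda,\lambda_j)$. Place its actions at Nodes $1$, $j$ and $j+1$, and let all other actions be constant. If the nodes between $1$ and $j$ forward the first message, Lemma~\ref{lem-block} gives the same upper bound on $\Gamma$ as before.

In any tuple~\eqref{eq-inner} and for any $i<j$, the pair $(U_i,U_j)$ is a relay chain for the three nonconstant actions. By Lemma~\ref{lem-ZB}, the bound~\eqref{eq-claim} holds for $\mu R_c+\bar\lambda R_i+\lambda_jR_j$. Averaging over $i$ with weights $\lambda_i/\bar\lambda$ shows that $\Gamma_k>\Gamma$ for large $L$.
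\end{IEEEproof}

\section{Conclusion}\label{sec-concl}
Conditioning a relay chain on local hashes yields coordination codes whose messages can be correlated in any way that the line permits. These codes are optimal for every target when common randomness is cheap. They achieve the whole capacity region when the first two actions determine the rest. With free local randomness and expensive common randomness, they can lose a constant factor, which we have determined exactly for three nodes.

The general capacity region remains unknown. Theorem~\ref{thm-gap} rules out the Zhang--Berger form and its extensions to any fixed number of letters, but not a single-letter formula of another kind. Our counterexamples have very large alphabets, and we do not know how small they can be made.

\appendix
\subsection{Proof of Lemma~\ref{lem-base}}\label{app-base}
We use the soft-covering lemma~\cite[Lemma IV.1]{Cuff}. It states that if a uniformly chosen word of an i.i.d.\ codebook of rate above $I(W;T)$ is sent through the memoryless channel $p_{T|W}$, then the expected variational distance between the output law and $p_T^{\otimes n}$ vanishes.

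Fix $\gamma>0$. Draw an i.i.d.\ codebook $W^n(\cdot,\cdot)$ whose two indices have rates $I(S;W|X_1)+\gamma$ and $I(X_1;W)+\gamma$. In an ideal experiment with law $P$, the indices $(K,M)$ are uniform and $W^n=W^n(K,M)$. The remaining variables are generated memorylessly from $p(s,u_1,\ldots,u_{h-1}|w)$. By soft covering, on average over the codebook,
\begin{itemize}
\item the law of $S^n$ is within $o(1)$ of $Q^{\otimes n}$; and
\item the law of $(K,X_1^n)$ is within $o(1)$ of the product of the uniform law and $Q_{X_1}^{\otimes n}$.
\end{itemize}
Averaged over the codebook, all the sequences are jointly i.i.d. So with probability $1-o(1)$, for all $j$,
\begin{align}
P(U_j^n|W^n)&\ge2^{-n(H(U_j|W)+\gamma)},\label{eq-t1}\\
P(N_j^n|U_{j-1}^n,W^n)&\ge2^{-n(H(N_j|U_{j-1},W)+\gamma)},\label{eq-t2}\\
P(M|K,X_1^n)&\ge2^{-3n\gamma}.\label{eq-t3}
\end{align}
For~\eqref{eq-t3}, apply Bayes' rule and two bounds that hold with probability $1-o(1)$. The first is $P(X_1^n|K)\le2Q_{X_1}^{\otimes n}(X_1^n)$, from the second item above. The second is $P(X_1^n|W^n)\ge2^{n(I(X_1;W)-\gamma)}Q_{X_1}^{\otimes n}(X_1^n)$. Fix a codebook for which all these error terms are $o(1)$.

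The network samples $P$ one factor at a time. Node~1 draws $M$ given $(K,X_1^n)$. Then, for $j=1,\ldots,h$, Node $j$ draws $N_j^n$ given $(U_{j-1}^n,W^n)$. Hop $j$ carries $M$ and the index of $U_j^n$ among the sequences that satisfy~\eqref{eq-t1}.

A pmf with mass $1-\ve$ on $D$ points can be sampled to within $\ve+D/D'$ from a uniform RV with $D'$ values, by rounding its masses (cf.~\cite[Lemma~5]{VKB}). By~\eqref{eq-t2} and~\eqref{eq-t3}, local randomness at the stated rates plus $O(\gamma)$ therefore suffices. Coupling the code with the ideal experiment step by step, the two differ with probability $o(1)$. Finally, let $\gamma\to0$.

\subsection{Proof of Lemma~\ref{lem-hash}}\label{app-hash}
For any maps $\phi_s$ and any $\mc A$, we have $H(W|T^n)\le nH(V_{\mc A}|T)+n\theta(\mc A^c)$. Minimizing over $\mc A$ gives the upper bound.

Now choose the maps independently and uniformly. Fix a realization $(v^n,t^n)$ of all the $V_s^n$ and of $T^n$, and let $w$ be its hash. Classify the realizations $\tilde v^n$ by the set $\mc A$ of components in which they agree with $v^n$. This gives
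\begin{align*}
\Exp_\phi\,\Pr[W=w|T^n=t^n]\le2^r\sum_{\mc A}p(v_{\mc A}^n|t^n)\,2^{-n\theta(\mc A^c)},
\end{align*}
where $2^r$ accounts for the rounding of the ranges. By Jensen's inequality and the law of large numbers,
\begin{align*}
\Exp_\phi H(W|T^n)&\ge\Exp\min_{\mc A}\big[-\log p(V_{\mc A}^n|T^n)+n\theta(\mc A^c)\big]-2r\\
&=n\min_{\mc A}\big[H(V_{\mc A}|T)+\theta(\mc A^c)\big]-o(n).
\end{align*}
The gap to the upper bound is nonnegative and has mean $o(n)$. Summing the gaps over the list shows that one choice of maps works for every $T$.

\subsection{Proof of Lemma~\ref{lem-graph}}\label{app-graph}
Include each pair independently with probability $q$, and put $c=2\log(|\Omega_1|+|\Omega_2|)=O(L^3)$. A binomial RV is at least $x$ with probability at most $2^{-x}$ whenever $x$ is at least six times its mean. By a union bound, with probability $1-o(1)$ all sets $F_i\subseteq\Omega_i$ satisfy
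\begin{align*}
|E\cap(F_1\times F_2)|\le6q|F_1||F_2|+c(|F_1|+|F_2|).
\end{align*}
With probability $1-o(1)$, $|E|$ is also at least half its mean. Fix such a graph.

Let $F_1(x)=\{u:\alpha_u>x\}$ and $F_2(y)=\{v:\beta_v>y\}$, so that $\int_0^1|F_i(x)|\,dx\le1$. Each term of~\eqref{eq-graph} is at most $\int_0^{\alpha_u}\!\int_0^{\beta_v}(x+y+q)^{-1}\,dy\,dx$. Hence the sum is at most
\begin{align*}
\int_0^1\!\!\int_0^1\frac{|E\cap(F_1(x)\times F_2(y))|}{x+y+q}\,dy\,dx\le6+2c\ln(1+1/q)=O(L^5).
\end{align*}

\subsection{Proof of Lemma~\ref{lem-block}}\label{app-block}
Here $L$ is fixed and $n\to\infty$. Take $n$ independent copies of $S\sim Q_L$, and let $e^n=(u^n,v^n)$ be their hidden edges. For each $e\in E$, let $n_e$ be the number of times at which it occurs. Among those times, choose uniformly at random $\lfloor n_e/\ell\rfloor$ disjoint groups of size $\ell$. Let $W$ consist of the unordered family of all the groups, the counts $n_e$, and the edges at the ungrouped times.

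The pair $(u^n,v^n)$ is a relay chain for $S^n$. It remains one given $W$, because $W$ is a randomized function of that pair. Given $W$, the sequence $e^n$ is uniform over the assignments of edges to groups that use each $e$ exactly $\lfloor n_e/\ell\rfloor$ times. Therefore
\begin{align*}
H(u^n|W)\le n(L_1+1),\quad H(v^n|W)\le n(L_2+1),\quad H(e^n|W)=\frac n\ell\log|E|-o(n).
\end{align*}

The edge of a group $G$ lies in $\bigcap_{t\in G}E(S_t)$. Given $(e^n,W)$, the expected size of this intersection is at most
\begin{align*}
1+|\Omega_1|\sigma_1^\ell+|\Omega_2|\sigma_2^\ell+|E|(\sigma_1\sigma_2)^\ell\le4.
\end{align*}
By Jensen's inequality, $H(e^n|W,S^n)\le2n/\ell$. Comparison with $P_0$ gives $I(S^n;e^n)\le n\log\frac1{\sigma_1\sigma_2}$, and Lemma~\ref{lem-graph} gives $\log|E|\ge\ell\log\frac1{\sigma_1\sigma_2}-\ell-1$. Since $W\mkv e^n\mkv S^n$,
\begin{align*}
I(S^n;W)=I(S^n;e^n)-H(e^n|W)+H(e^n|W,S^n)\le n(1+3/\ell)+o(n).
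\end{align*}
For large $n$ this is at most $2n$. Apply Lemma~\ref{lem-base} to $Q_L^{\otimes n}$ and divide the rates by $n$.

\subsection{Proof of Lemma~\ref{lem-lower}}\label{app-lower}
A random subset $Y$ of a finite set $\Omega$ is \emph{$r$-spread} if $\Pr[C\subseteq Y]\le r^{-|C|}$ for every $C\subseteq\Omega$. We use the spread lemma~\cite{ALWZ,FKNP} in the following form~\cite{MNSZ}. There is a universal constant $C_0$ such that, if $Y$ is $r$-spread, $|\Omega|\ge2$ and $\delta\ge C_0\log|\Omega|/r$, then a set that includes each element independently with probability $\delta$ contains a member of the support of $Y$ with probability at least $0.9$.

Put $\Lambda=\lceil L^{3/2}\rceil$ and $r=L^5$. For $\Omega=\Omega_i$ we may take $\delta=1/(2\Lambda)$. A union of $\Lambda$ independent such sets has density at most $1/2$. Taking complements gives the following.
\begin{itemize}
\item[$(\star)$] If $Y\subseteq\Omega_i$ is $r$-spread, then a uniformly random subset of $\Omega_i$ is disjoint from some member of the support of $Y$, except with probability $2^{-\Lambda}$.
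\end{itemize}
We also use the bound
\begin{align}
\Pr_p\big[\log(p/p_0)>\Lambda\big]\le(\dkl(p\|p_0)+1)/\Lambda.\label{eq-tail}
\end{align}
It holds because the negative part of $\log(p/p_0)$ has mean at most $1$ under $p$.

\emph{Step 1: Each hop specifies a short list of vertices.}
Given $(U_1,U_2)$, the three actions are independent, and the law of $Y_i$ depends only on $U_i$. The mean divergences of the three conditional laws from the marginals of $P_0$ add up to
\begin{align}
I(S;U_1,U_2)+\dkl(Q_L\|P_0)=O(L).\label{eq-budget}
\end{align}

Fix $i$ and a value of $U_i$, and let $p$ be the conditional law of $Y_i$. Start with the family $\mc F$ of sets $y$ such that $0<p(y)\le2^\Lambda P_0(y)$. While $p(\mc F)\ge1/L$, choose an inclusion-maximal set $C$ with
\begin{align*}
p(C\subseteq Y_i\,|\,Y_i\in\mc F)\ge r^{-|C|}.
\end{align*}
Such a set exists because the empty set qualifies. Remove from $\mc F$ the \emph{piece} $\{y\in\mc F:y\supseteq C\}$, and call $C$ its \emph{core}. The pieces have three properties.
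\begin{itemize}
\item By maximality, $Y_i\setminus C$ is $r$-spread conditionally on the piece.
\item The mass of a piece lies between $L^{-1}r^{-|C|}$ and $2^{\Lambda-L_i|C|}$. Thus $|C|=O(\sqrt L)$, and each piece has mass at least $2^{-O(\sqrt L\log L)}$. The union of all the cores therefore has size $2^{o(L)}$.
\item By~\eqref{eq-tail} and~\eqref{eq-budget}, averaged over $U_i$, the set $Y_i$ lies in some piece with probability at least $1-1/L-O(L)/\Lambda=1-o(1)$.
\end{itemize}

\emph{Step 2: The two lists contain an edge.}
Call a value of $(U_1,U_2)$ \emph{good} if the conditional law of $X_2$ has divergence less than $\Lambda-1$ from the uniform law. By~\eqref{eq-budget} and Markov's inequality, the value is good with probability $1-o(1)$.

For a good value, every core $C_1$ of $U_1$ and every core $C_2$ of $U_2$ are joined by an edge. Suppose not. By $(\star)$, for all pairs $(z_1,z_2)$ outside a set of uniform measure $2^{1-\Lambda}$, the two pieces contain sets $y_1$ and $y_2$ with $y_i\cap z_i\subseteq C_i$. The resulting triple $s$ has $E(s)=\emptyset$, so $Q_L(s)=0$ by~\eqref{eq-facts}. Since the actions are conditionally independent, such a pair $(z_1,z_2)$ has conditional probability zero. The conditional law of $X_2$ is then supported on a set of measure at most $2^{1-\Lambda}$, which contradicts goodness.

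So with probability $1-o(1)$, the sets $Y_1$ and $Y_2$ lie in pieces whose cores are joined by an edge. On this event let $(\xi_1,\xi_2)$ be such an edge, and otherwise let $\xi_1=\xi_2=*$. Then
\begin{align}
\xi_i\in Y_i\cup\{*\},\qquad H(\xi_i|U_i)=o(L).\label{eq-xi}
\end{align}

\emph{Step 3: One end of the edge is known on both hops.}
Evaluate all pmfs at the realized values, and define
\begin{align*}
\Phi&=\frac{p(\xi_1,\xi_2|W)\,\big(p(\xi_1|W)+p(\xi_2|W)+q\big)}{p(\xi_1|W)\,p(\xi_2|W)}\\
&=p(\xi_1|\xi_2,W)+p(\xi_2|\xi_1,W)+q\,\frac{p(\xi_1,\xi_2|W)}{p(\xi_1|W)\,p(\xi_2|W)}.
\end{align*}
Applying~\eqref{eq-graph} for each value of $W$ gives $\Exp[\mathbf 1\{\xi_1\ne*\}/\Phi]=O(L^5)$. Hence, with probability $1-o(1)$, we have $\xi_1\ne*$ and $\Phi\ge L^{-6}$.

By~\eqref{eq-xi}, $I(\xi_1;\xi_2|W)\le I(U_1;U_2|W)+o(L)=O(L)$. By~\eqref{eq-tail}, the last term of $\Phi$ is then at most $q2^\Lambda=o(L^{-6})$ with probability $1-o(1)$. When these events all occur, one of the first two terms of $\Phi$ is at least $L^{-7}$.

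Let $\hat\xi_1=\xi_1$ if $p(\xi_1|\xi_2,W)\ge L^{-7}$, and $\hat\xi_1=*$ otherwise. Define $\hat\xi_2$ symmetrically, and put $\pi_i=\Pr[\hat\xi_i\ne*]$. Then $\pi_1+\pi_2\ge1-o(1)$. Given $(\xi_2,W)$, the RV $\hat\xi_1$ takes at most $L^7+1$ values, and similarly for $\hat\xi_2$. With~\eqref{eq-xi}, this gives
\begin{align}
H(\xi_1,\hat\xi_2|U_1,W)=o(L),\qquad H(\hat\xi_1,\xi_2|U_2,W)=o(L).\label{eq-known}
\end{align}

\emph{Step 4: The information bounds.}
Under $P_0$, a given vertex of $\Omega_i$ lies in $Y_i$ with probability $2^{-L_i}$, and $Y_1$ and $Y_2$ are independent. By~\eqref{eq-facts} and~\eqref{eq-xi},
\begin{align*}
I(S;\xi_1,\hat\xi_2)=\Exp\,\dkl\big(p_{S|\xi_1,\hat\xi_2}\,\|\,P_0\big)-\dkl(Q_L\|P_0)\ge L_1\Pr[\xi_1\ne*]+\pi_2L_2-2.
\end{align*}
In the same way, $I(S;\hat\xi_1,\xi_2)\ge\pi_1L_1+L_2\Pr[\xi_2\ne*]-2$ and $I(X_1;\xi_1)\ge L_1\Pr[\xi_1\ne*]-2$. Since $\Pr[\xi_i\ne*]=1-o(1)$, combining these with~\eqref{eq-known} proves the lemma.

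\begin{thebibliography}{99}
\bibitem{CPC} P.~W. Cuff, H.~H. Permuter, and T.~M. Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.
\bibitem{Wyner} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, 1975.
\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{BDHSW} C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
\bibitem{BK} M.~R. Bloch and J.~Kliewer, ``Strong coordination over a line network,'' arXiv:1305.5992, 2013.
\bibitem{SC} S.~Satpathy and P.~Cuff, ``Secure cascade channel synthesis,'' arXiv:1506.00194, 2015.
\bibitem{VKB} B.~N. Vellambi, J.~Kliewer, and M.~R. Bloch, ``Strong coordination over multi-hop line networks,'' arXiv:1602.09001, 2016. A journal version appeared in \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018; our references are to the arXiv version.
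\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014.
\bibitem{EGC} A.~El~Gamal and T.~M. Cover, ``Achievable rates for multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~6, 1982.
\bibitem{ZB} Z.~Zhang and T.~Berger, ``New results in binary multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~4, 1987.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.
\bibitem{FY} F.-W. Fu and R.~W. Yeung, ``On the rate-distortion region for multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~7, 2002.
\bibitem{HLL} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
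\bibitem{BCL} C.~Brolin, J.~Chen, and Y.~Liu, ``On the tightness of the Zhang--Berger region for two-description coding,'' arXiv:2612.16425, 2026.
\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, ``Improved bounds for the sunflower lemma,'' \emph{Ann. of Math.}, vol.~194, no.~3, 2021.
\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, ``Thresholds versus fractional expectation-thresholds,'' \emph{Ann. of Math.}, vol.~194, no.~2, 2021.
\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, ``A second moment proof of the spread lemma,'' arXiv:2209.11347, 2022.
\bibitem{KZ} A.~Kupavskii and D.~Zakharov, ``Spread approximations for forbidden intersections problems,'' \emph{Adv. Math.}, vol.~445, 2024.
\end{thebibliography}
\end{document}
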